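\documentclass[11pt]{amsart}
\usepackage{amssymb,url}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\Vla}{\mathbb V_\lambda}
\newcommand{\Ll}{\mathbb L}
\newcommand{\s}{\mathbb S}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Mmb}{\overline{\mathcal M}}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Pp}{\mathcal P}
\newcommand{\IH}{\mathit{IH}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}

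\title[Cohomology of moduli spaces in genus three]{Cohomology of moduli spaces in genus three\\ via the theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use the weak Lefschetz theorem for the universal theta divisor to give a formula for the Euler characteristic of every symplectic local system of odd weight on $\Mm_3$, up to terms built from at most two elliptic cusp forms. We then extend the determination of the Euler characteristics of $\Mmb_{3,n}$ and $\Mm_{3,n}$ by Bergstr\"om and Faber, under the same conjecture, from $n\le14$ to $n\le16$, and to $30$ of the $33$ local systems of weight $17$. For $14$ of the latter, whose middle cohomology has motivic weight $23$, the conjecture is not needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The main tool of this paper is the universal theta divisor over $\Aa_3$. A symplectic local system $\Vla$ of odd weight has no cohomology on $\Aa_3$, but it does on $\Mm_3$, because the Torelli map has degree $2$. The rank one local system defined by this double cover is also the primitive cohomology of the theta divisor. The weak Lefschetz theorem therefore ties the odd local systems on $\Mm_3$, outside the middle degree, to the even ones on $\Aa_3$; see Proposition~\ref{prop-theta}.

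Bergstr\"om and Faber \cite{BF} determined the Euler characteristics of $\Mm_{3,n}$ and $\Mmb_{3,n}$ for $n\le14$, and those of $\Vla$ on $\Aa_3$ for $|\lambda|\le16$, assuming Conjecture~\ref{conj-gal} below. Canning, Larson and Payne \cite{CLP} removed the assumption for $n\le11$. Ta\"ibi \cite{Taibi} has since settled all local systems on $\Aa_3$, hence all those of even weight on $\Mm_3$. In odd weight, conjectural formulas for $|\lambda|<20$ are discussed by Cl\'ery, Faber and van der Geer \cite{CFvdG}.

We treat all odd weights. Theorem~\ref{thm-formula} writes $e_c(\Mm_3,\Vla)$ as a pure Galois representation $T[\lambda]$ plus three explicit terms from genus at most $2$, modulo terms built from at most two elliptic cusp forms. The dimension of $T[\lambda]$ is $\frac{13}{15120}\operatorname{rank}\Vla+O(|\lambda|^8)$. For $|\lambda|\le17$ we show that the existing counts of curves over fields with at most $25$ elements fix what remains (Theorem~\ref{thm-main}). Assuming Conjecture~\ref{conj-gal}, this determines the cohomology of $\Mmb_{3,n}$ for $n\le16$, and for $n=17,18$ up to three local systems. For $\lambda=(a,b,c)$ with $c\ge1$ and $a+b+2c<20$, the Hodge--Riemann relations in genus $4$ take the place of the conjecture. This covers $14$ local systems of weight $17$, which lie beyond the range of the classification of Chenevier and Lannes \cite{ChLa}.

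One would like a formula with no undetermined terms for every $\lambda$, and we do not reach this. The obstacle lies over the strata of dimension at most $2$ in the Satake boundary. We have also not tabulated the solutions of the linear systems in Theorem~\ref{thm-main}. Through \cite{Taibi}, our results rely on Arthur's endoscopic classification; see \cite{CPT} for its status.

Combining Poincar\'e duality with the boundary, as in Section~\ref{sec-duality}, is a familiar device; see \cite{Ber,BFP}. Section~\ref{sec-forms} follows \cite{CFvdG}. Classes glued along a loop or an elliptic tail, as in Section~\ref{sec-HR}, are studied for cusp forms of genus one in \cite{CLPW}.

\section{Galois representations and intersection cohomology}

Cohomology is taken over $\overline\Q$ with coefficients in $\overline\Q_\ell$, and Euler characteristics $e_c$ lie in the Grothendieck group of representations of $\Gal(\overline\Q/\Q)$. For an element $x$ of this group, $x_w$, $x_{<w}$ and $x_{>w}$ denote its parts of the indicated weights. Put $\Ll=\overline\Q_\ell(-1)$, and call a representation \emph{Tate} if its constituents are powers of $\Ll$. We write $V_f$ for the representation attached to an elliptic cuspidal eigenform $f$ of level one. As in \cite{BF}, $S[k]$ is the sum of the $V_f$ in weight $k$, and $S[j,k]$ is its analogue in genus $2$. The classification in \cite{ChLa} leads to the following statement, which is \cite[Conjecture~3.2]{BF}.

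\begin{conj}\label{conj-gal}
Suppose that an irreducible representation is unramified outside $\ell$ and crystalline at $\ell$, with non-negative Hodge--Tate weights and motivic weight at most $22$. Then it is the product of a non-negative power of $\Ll$ with one of
\begin{equation}\label{eq-list}
1,\ S[12],\ S[16],\ S[18],\ S[20],\ S[22],\ S[6,8],\ S[4,10],\ S[8,8],\ S[12,6],\ \Sym^2S[12].
\end{equation}
\end{conj}

\begin{dfn}
Let $\mathbf E_n$ be the group generated by the Tate twists of the following representations: the trivial one, the $V_f$ with $f$ of weight at most $n+3$, and the constituents of the $V_f\otimes V_{f'}$ for which the weights of $f$ and $f'$ add up to at most $n+6$.
\end{dfn}

This group is stable under duality. A representation lies in it if and only if all its constituents do.

Let $\V$ be the standard local system of weight $1$ on $\Aa_3$, and let $\Vla$ be the local system of highest weight $\lambda=(a,b,c)$. We keep these names for their pullbacks, and write $\V'$ for the standard local system in genus $2$. Throughout,
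\[
n=|\lambda|,\qquad w=n+6,\qquad e_\lambda=e_c(\Mm_3,\Vla).
\]
Roman letters denote coarse spaces. The Satake compactification is $X=A_3\sqcup Y$, where
\[
Y=M_2\sqcup Y',\qquad Y'=\Sym^2A_1\sqcup A_1\sqcup A_0.
\]
We view $M_3$ as an open subset of $X$, with complement $Z$. Let $I_\lambda$ be the intersection complex on $X$ extending the direct image of $\Vla$ on $M_3$, placed generically in degree $0$, and put $\IH^i_\lambda=H^i(X,I_\lambda)$.

We use the following consequences of \cite{BBD}. The group $\IH^i_\lambda$ is pure of weight $n+i$ and dual, up to twist, to $\IH^{12-i}_\lambda$. For $U\subset X$ open, we have
\begin{equation}\label{eq-pure}
\Gr^W_{n+i}H^i_c(U,I_\lambda)\hookrightarrow\IH^i_\lambda\twoheadrightarrow W_{n+i}H^i(U,I_\lambda).
\end{equation}
Finally, $I_\lambda[-n]$ is a direct summand of the direct image of the constant sheaf under $\Mmb_{3,n}\to X$. It lies in the isotypic component for the representation $[\lambda^T]$ of $\s_n$ given by the transposed partition. Deligne's canonical splitting makes such decompositions Galois equivariant.

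\begin{lem}\label{lem-strata}
Let $n$ be odd. Then each $H^i(Y',I_\lambda)$ lies in $\mathbf E_n$. If $n\le17$, the constituents of $H^i(Z,I_\lambda)$ are Tate twists of members of \eqref{eq-list}.
\end{lem}

\begin{proof}
It suffices to consider the strata of $\Mmb_{3,n}$ over $Y'$ and $Z$. Over $Y'$, the dual graph has at most two vertices of positive genus. They have genus $1$ and total valence at most $n+4$. By \cite{Deligne}, $H^*_c(\Mm_{1,m})$ only involves cusp forms of weight at most $m+1$, and weight $m+1$ only in the alternating representation of $\s_m$. If $m=n+4$, the graph has a loop, and reversing the loop acts by a transposition. So weight $n+5$ does not occur, and the first claim follows.

Over $Z$, all vertices have genus at most $2$, and for $n\le17$ the strata have dimension at most $22$. By \cite{Deligne} and \cite[Theorem~2.1]{Petersen}, each factor only contributes twists of \eqref{eq-list}; compare \cite[Section~4.4]{BF}. Two non-Tate factors cannot occur together, since this requires valence at least $11$ in genus $1$ and at least $10$ in genus $2$.
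\end{proof}

For even weights we need the following result.

\begin{thm}[Ta\"ibi]\label{thm-even}
Let $|\mu|$ be even. Then $e_c(\Aa_3,\V_\mu)$ is given by the formula in \cite[Conjecture~7.1]{BFvdG}. For $i\ne6$, the constituents of $\IH^i_\mu$ have the form $\Ll^j$ or $\Ll^jV_f$. For $i\le4$, this group is Tate, and it vanishes unless $\mu=(m,m,0)$.
\end{thm}

\begin{proof}
The first statement is \cite[Theorem~3]{Taibi}. By \cite[Theorems~4.7.2 and~7.1.3]{Taibi}, see also \cite[Section~2]{CPT}, $\IH^*_\mu$ is a sum over the level one Arthur parameters of dimension $7$. Each contributes part of its spin representation, in degrees given by $6$ plus the weights of Arthur's $\mathrm{SL}_2$. The parameters that are non-trivial on this $\mathrm{SL}_2$ are
\[
[7],\qquad [3]\oplus\pi[2],\qquad [3]\oplus(\pi\otimes\pi'),\qquad \Sym^2\pi\oplus\pi'[2],
\]
where $\pi,\pi'$ come from elliptic eigenforms; see \cite{ChRe}. Their spin representations are $[7]\oplus[1]$, $[2]\otimes(\pi\oplus[2])$, $[2]\otimes(\pi\oplus\pi')$ and $\pi\otimes(\pi'\oplus[2])$. The first two parameters force $\mu=(m,m,0)$, and the claims can be read off.
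\end{proof}

\section{Moduli spaces}

From here until the end of Section~\ref{sec-middle}, $n$ is odd.

\subsection{The Torelli map}

The Torelli map $t\colon\Mm_3^{ct}\to\Aa_3$ on curves of compact type is proper and representable. Let $\Pp$ be the summand of $Rt_*\overline\Q_\ell$ on which the automorphism $-1$ acts by $-1$. On the locus of non-hyperelliptic Jacobians it is a local system $\epsilon$ of rank one.

\begin{lem}\label{lem-P}
The complex $\Pp$ is the intersection complex of $\epsilon$, so $I_\lambda|_{A_3}$ is the direct image of $\Pp\otimes\Vla$. Its only cohomology sheaves are the extension by zero of $\epsilon$ in degree $0$, and a sheaf $\mathcal G$ on the locus of products in degree $1$. We have $\mathcal G=\V'$ on $\Mm_2\times\Aa_1$ and $\mathcal G=\V\otimes\sgn$ on $\Aa_1^3/\s_3$.
\end{lem}

\begin{proof}
The fibre of $t$ over a hyperelliptic Jacobian is one point. Over $J(C)\times E$ it is $C$. Over $E_1\times E_2\times E_3$ it consists of $E_1,E_2,E_3$ joined at one point. Here $E_j$ records the difference of the two nodes on the middle curve of a chain, and this changes sign when the two ends are exchanged. On these fibres $-1$ acts on $H^q$ by $(-1)^q$, which gives the cohomology sheaves. Now $\Pp$ is self-dual, and $\mathcal G$ is supported in codimension $2$. These properties characterize the intersection complex.
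\end{proof}

\subsection{The universal theta divisor}

Let $p\colon\Xx\to\Aa_3$ be the torsor of line bundles inducing the polarization, and let $\Theta\subset\Xx$ be the divisor of those whose non-zero sections vanish at the origin. On a finite \'etale cover of $\Aa_3$, this pair is the universal abelian variety with the zero locus of Riemann's function $\theta(\tau,z)$. We write $H_!$ for the image of $H_c\to H$.

\begin{lem}\label{lem-weak}
For $i\le7$, the group $H^i_!(\Theta,\Vla)$ is contained in the image of $H^i(\Xx,\Vla)$.
\end{lem}

\begin{proof}
We first check that $\mathcal O(\Theta)$ is ample on the quasi-projective coarse space of $\Xx$. On a finite cover, the theta functions with characteristics $\theta[m](\tau,2z)$ generate a relatively ample line bundle. They have weight $1/2$ and the same index as $\theta(\tau,z)^4$, which has weight $2$. So $4\Theta$ is the sum of this bundle and the pullback of an ample $\Q$-line bundle on $\Aa_3$. It is therefore ample.

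Hence the coarse space of $\Xx$ has a projective closure $\overline{\Xx}$, of dimension $9$, with a hyperplane section $D$ that meets $\Xx$ exactly in $\Theta$. Let $F$ be the intersection complex of $\Vla$ on $\overline{\Xx}$. Artin vanishing gives $H^j_c(\overline{\Xx}\setminus D,F)=0$ for $j\le8$, so $H^i(\overline{\Xx},F)\to H^i(D,F)$ is onto for $i\le7$. Since $\Theta$ is open in $D$, the map $H^i_c(\Theta,\Vla)\to H^i(\Theta,\Vla)$ factors through $H^i(D,F)$.
\end{proof}

\begin{prop}\label{prop-theta}
For $i\le5$, the group $H^i_!(A_3,I_\lambda)$ is Tate, of dimension $O(n^8)$.
\end{prop}

\begin{proof}
By the heat equation, $\Theta$ is singular only where a fibre has multiplicity at least $3$. This happens only at the origin of $E_1\times E_2\times E_3$. Transversally to that locus, $\Theta$ has an ordinary double point with tangent cone
\[
z_1\tau_{23}+z_2\tau_{13}+z_3\tau_{12}=0.
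\]
So the constant sheaf and the intersection complex of $\Theta$ differ by a local system of rank one on the singular locus, spanned by the difference of the two rulings of this quadric. The automorphism $-1$ preserves the plane $z=0$, hence both rulings, and it acts on $\Vla$ by $-1$. Thus $H^*(\Theta,\Vla)$ and $H^*_c(\Theta,\Vla)$ may be computed with the intersection complex.

For a non-hyperelliptic curve $C$, the fibre of $\Theta$ is $\Sym^2C$. The orthogonal complement of $\wedge^2H^1(C)$ in $H^2(\Sym^2C)$ has rank one; compare \cite{IW}. If $-1$ acts on it by $s$, then counting the $28$ fixed points gives $28=1+6+(15+s)+6+1$, so $s=-1$. The complement is spanned by a combination of the theta class and the class of the divisors containing a given point, so it is constant on $\Mm_3$. Hence it is $\epsilon(-1)$. By Lemma~\ref{lem-P} and the decomposition theorem, $\Pp(-1)[-2]$ is a summand of the direct image of the intersection complex of $\Theta$.

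Consider the resulting map
\[
Rp_*\overline\Q_\ell=\bigoplus_q\wedge^q\V[-q]\longrightarrow\Pp(-1)[-2].
\]
By Lemma~\ref{lem-weak}, the image of the induced map on $H^{i+2}(\Xx,\Vla)$ contains $H^i_!(A_3,I_\lambda)(-1)$, which is pure of weight $n+i+2$. The summands with $q$ even have no cohomology with coefficients in $\Vla$, and the summand with $q=1$ maps to zero for degree reasons. So our group is a subquotient of the lowest weight part of
\[
H^{i-1}(\Aa_3,\wedge^3\V\otimes\Vla)\oplus H^{i-3}(\Aa_3,\wedge^5\V\otimes\Vla).
\]
By \eqref{eq-pure} and Theorem~\ref{thm-even}, this part is Tate and comes from summands $\V_{m,m,0}$. Their number is bounded, and their ranks, hence their Betti numbers, are $O(n^8)$.
\end{proof}

\subsection{The Satake boundary}

Define sums $P_m$ of Tate twists of symplectic local systems on $\Mm_2$, of weight $n-m$, by the branching rule
\[
\Vla|_{\Mm_2\times\Aa_1}=\bigoplus_{m=0}^aP_m\boxtimes\V_m,
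\]
where $\V_m$ is the $m$-th symmetric power of the standard local system on $\Aa_1$. Define the virtual local system
\[
\mathbb W_\lambda=\sum_{m\text{ odd}}(\Sym^2\V'+\Ll)\otimes P_m-\sum_{m\text{ even}}(1+\Ll)\,\V'\otimes P_m+\Ll\,\V'\otimes P_0.
\]

\begin{lem}\label{lem-boundary}
\leavevmode
\begin{enumerate}
\item We have $e_c(M_2,I_\lambda)=e_c(\Mm_2,\mathbb W_\lambda)$.
\item For every $i$, the group $\Gr^W_{n+i}H^i(Y,I_\lambda)$ lies in $\mathbf E_n$.
\item We have $\dim H^*(Y,I_\lambda)=O(n^8)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J$ be the intersection complex of $\Vla$ on $\Mmb_3$, and let $\bar t\colon\Mmb_3\to X$ be the Torelli map. By Lemma~\ref{lem-P}, $R\bar t_*J$ is the sum of $I_\lambda$ and complexes supported on $Y$.

(1) The curves over $[C]\in M_2$ are obtained by gluing two points of $C$. They are parametrized by $C\times C$ modulo the swap and the automorphisms of $C$, the diagonal corresponding to a nodal tail. There $J$ is the local system $\ker N$, where $N$ is the logarithm of the monodromy of the non-separating node. Its graded pieces are the $P_m$, and the swap acts on $P_m$ by $(-1)^m$. The hyperelliptic involution acts on $H^q(C\times C)\otimes P_m$ by $(-1)^{q+n-m}$. The terms invariant under both are
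\begin{align*}
q=1&:\quad \V'\otimes P_m &&(m\text{ even}),\\
q=2&:\quad (\Sym^2\V'\oplus\Ll)\otimes P_m &&(m\text{ odd}),\\
q=3&:\quad \Ll\,\V'\otimes P_m &&(m\text{ even}).
\end{align*}
The sheaves $R^q\bar t_*J|_{M_2}$ are direct images of local systems on $\Mm_2$, so their summands can be identified at the generic point. Since $M_2$ has codimension $3$, the complex $I_\lambda$ lives there in degrees at most $2$, and the other summands are symmetric about degree $3$. As nothing occurs in degrees above $3$, these summands make up $R^3\bar t_*J$, which is therefore pure of weight $n+3$. The only term of that weight is $\Ll\,\V'\otimes P_0$. Removing it leaves $\mathbb W_\lambda$.

(2) By Lemma~\ref{lem-strata}, it suffices to treat $H^*_c(M_2,I_\lambda)$. Only the parts of weight $n+q$ of the sheaves $\mathcal H^q(I_\lambda)$ matter. The list above shows that there is none for $q\ne1$. For $q=1$, this part lies in the kernel of the connecting map
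\[
H^1(C\times C)^{\s_2}\otimes P_0\longrightarrow H^2(C\times C)\otimes P_1.
\]
The monodromy of $\ker N$ is given by the difference map $H_1(C\times C)\to H_1(C)$, where $H_1(C)$ is the abelianized unipotent radical of the stabilizer of the vanishing cycle. An element $v\in H_1(C)$ gives an operator $X_v\colon P_m\to P_{m+1}$. These operators commute, and their common kernel is $P_a$, by highest weight theory.

View an element of the kernel of the connecting map as a linear map $\phi\colon H_1(C)\to P_0$. The K\"unneth component in $H^1\otimes H^1$ gives
\[
X_v\phi(v')+X_{v'}\phi(v)=0.
\]
Then $X_uX_v\phi(v')$ is symmetric in $u,v$ and alternating in $v,v'$, so it vanishes. If $a\ge2$, this forces first $X_v\phi(v')=0$ and then $\phi=0$. If $a=1$, then $P_0$ is a twist of $\V'$, and all summands of $\V'\otimes\V'$ have Tate cohomology on $\Mm_2$.

(3) At a point of $\bar t^{-1}(Y)$, let $N_1,\dots,N_k$ belong to the non-separating nodes. The stalk of $J$ is computed by the complex $\bigoplus_S(\prod_{j\in S}N_j)\Vla$. The map $N_1$ sends the terms with $1\notin S$ onto the others, so the stalk has dimension at most $2^{k-1}\dim\ker N_1$. Now $\dim\ker N_1$ is the sum of the multiplicities of the weights of $\Vla$ with first coordinate $0$ or $1$. There are $O(n^2)$ of these, each of multiplicity $O(n^6)$. Since the stratification does not depend on $\lambda$, we get $\dim H^*(\bar t^{-1}(Y),J)=O(n^8)$.
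\end{proof}

\subsection{The boundary of $\Mm_3$}\label{sec-duality}

Put $x^*=\Ll^wx^\vee$ and $\partial_\lambda=e_\lambda-e_\lambda^*$. By Poincar\'e duality, $e_\lambda^*$ is the Euler characteristic of $Rj_*\Vla$, for $j\colon\Mm_3\to\Mmb_3$. On the stratum $\Mm_\Gamma$ of a stable graph $\Gamma$, the limit of $\V$ has as graded pieces $H^1(\Gamma)$, the first cohomology of the normalized curve, and $H_1(\Gamma)(-1)$. Let $\Vla^\Gamma$ be obtained by applying the symplectic Schur functor of $\lambda$ to their sum. The local monodromy is unipotent, so the Koszul complex gives
\begin{equation}\label{eq-partial}
\partial_\lambda=-\sum_{\Gamma}\sum_{r\ge0}(-\Ll)^r\,e_c\Bigl(\Mm_\Gamma,\Vla^\Gamma\otimes\wedge^r\overline\Q_\ell^{E(\Gamma)}\Bigr).
\end{equation}
Here $\Gamma$ runs over the stable graphs of genus $3$ with non-empty edge set $E(\Gamma)$. All their vertices have genus at most $2$, so $\partial_\lambda$ can be computed for every $\lambda$ as in \cite[Section~4.5]{BF}. From $e_\lambda=\partial_\lambda+e_\lambda^*$ we obtain
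\begin{equation}\label{eq-split}
e_\lambda=(\partial_\lambda)_{<w}+(e_\lambda)_w+D_\lambda+D_\lambda^*,\qquad D_\lambda:=(e_\lambda)_{>w}.
\end{equation}

\section{Euler characteristics of local systems on $\Mm_3$}

Put $T[\lambda]=\IH^6_\lambda$. It is a summand of $H^w(\Mmb_{3,n})$. So it is pure of weight $w$, unramified outside $\ell$ and crystalline at $\ell$, with Hodge--Tate weights between $0$ and $w$.

\begin{thm}\label{thm-formula}
For every $\lambda$ of odd weight $n$, the groups $\IH^i_\lambda$ with $i\ne6$ lie in $\mathbf E_n$ and have dimension $O(n^8)$. Modulo $\mathbf E_n$, we have
\[
e_c(\Mm_3,\Vla)\equiv T[\lambda]+e_c(\Mm_2\times\Aa_1,\Vla\otimes\V')+e_c(\Aa_1^3/\s_3,\Vla\otimes\V\otimes\sgn)-e_c(\Mm_2,\mathbb W_\lambda).
\]
\end{thm}

\begin{proof}
By duality we may take $i\le5$. Let $R^i$ be the image of $\IH^i_\lambda\to H^i(Y,I_\lambda)$. The kernel of this map is the image of $H^i_c(A_3,I_\lambda)$. The kernel of $\IH^i_\lambda\to H^i(A_3,I_\lambda)$ is dual to $R^{12-i}$. So $\IH^i_\lambda$ has a filtration whose pieces are $R^i$, the group $H^i_!(A_3,I_\lambda)$, and a subspace of a twisted dual of $R^{12-i}$. Proposition~\ref{prop-theta} and Lemma~\ref{lem-boundary} give the first claim.

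It follows that $e_c(X,I_\lambda)\equiv T[\lambda]$. Now stratify $X$ by $M_3$, the two product loci, $M_2$ and $Y'$, and apply Lemmas~\ref{lem-P}, \ref{lem-boundary}(1) and~\ref{lem-strata}.
\end{proof}

Together with Theorem~\ref{thm-even}, \cite[Lemma~4.7]{BF} and the Getzler--Kapranov formula \cite{GK}, this expresses the equivariant Euler characteristics of $\Mm_{3,n}$ and $\Mmb_{3,n}$, for any number $n$ of points, through the $T[\lambda]$ and Siegel modular forms, modulo $\mathbf E_n$.

\begin{cor}
We have $\dim T[\lambda]=\frac{13}{15120}\operatorname{rank}\Vla+O(n^8)$, where the rank is a polynomial of degree $9$ in $\lambda$.
\end{cor}

\begin{proof}
Up to $O(n^8)$, the dimension is the integer-valued Euler characteristic of $I_\lambda$ on $A_3$. Automorphisms other than $\pm1$ have trace $O(n^8)$ on $\Vla$, by the Weyl character formula. By \cite{HZ}, the non-hyperelliptic locus of $\Mm_3$ has orbifold Euler characteristic $\frac1{1008}+\frac1{672}$, and the two product loci have $\frac1{2880}$ and $-\frac1{10368}$. On the latter two, both $1$ and $-1$ contribute. So the coefficient is
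\[
\frac5{2016}-\frac{2\cdot4}{2880}+\frac{2\cdot6}{10368}=\frac{13}{15120}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop-D}
For $n\ge5$, the element $D_\lambda$ lies in $\mathbf E_n$ and has weights at most $w+3$.
\end{prop}

\begin{proof}
We inspect the formula of Theorem~\ref{thm-formula} in weights above $w$. In the last two terms only $H^6_c$ contributes, and it is Tate. In the term for $\Mm_2\times\Aa_1$, the factor $\Mm_2$ must contribute in degree at least $4$. These groups are built from $H^{\ge4}_c(\Aa_2,-)$, which is Tate by \cite[Theorem~2.1]{Petersen}, and from $H^{\ge3}_c(\Aa_1^2/\s_2,-)$, which involves at most one cusp form. Since $\Vla\otimes\V'$ has weight $n+1$, the result lies in $\mathbf E_n$.

By duality, weights at least $w+4$ in $H^*_c(\Mm_3,\Vla)$ correspond to weights at most $n+2$ in $H^*(\Mm_3,\Vla)$. The groups $H^0$ and $H^1$ vanish for $n\ge5$, by Johnson's theorem; see \cite[Section~5]{Hain}. By \eqref{eq-pure} it remains to prove that $\IH^2_\lambda=0$. Its weight is odd, so it is enough to show that it is Tate.

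The non-hyperelliptic locus $Q\subset M_3$ is affine, being the complement in $X$ of the zero locus of Igusa's form $\chi_{18}$ \cite{Igusa}. As $I_\lambda$ vanishes on $M_3\setminus Q$, the group $\IH^2_\lambda$ injects into $H^2(Z,K)$, where $K=I_\lambda|_Z$, and $K[5]$ is perverse. With $Z^\circ=Z\cap A_3$, there is an exact sequence
\[
H^2_Y(Z,K)\longrightarrow H^2(Z,K)\longrightarrow H^1(Z^\circ,\mathcal G\otimes\Vla).
\]
By perversity, and since $\dim Y=3$, the first group injects into the monodromy invariants of the sheaf $\mathcal H^2_Y(K)$ at the generic point of $M_2$. This sheaf is built from $\mathcal H^1(I_\lambda)$ and from the local cohomology of $\Vla\otimes\V'$ at the cusp of $\Aa_1$. Its constituents are twists of symplectic local systems, so its invariants are Tate.

Take a class $x$ in the third group. Its pullback to $\Aa_1^3$ has components $x_1,x_2,x_3$, one for each summand of $\mathcal G$. We have $H^1(\Aa_2,-)=0$ for all symplectic local systems, by \cite{Petersen}. So the pullback of $x$ to $\Aa_2\times\Aa_1$ lies in $H^0\otimes H^1$. Restricting along the three maps $\Aa_1^3\to\Aa_2\times\Aa_1$, we see that for both $i\ne j$, the class $x_j$ lies in the K\"unneth component with $H^1$ in position $i$. Hence every $x_j$ vanishes, and so does the pullback of $x$ to $\Aa_2\times\Aa_1$. Therefore $x$ comes from a global section of the cokernel of the map from $\mathcal G\otimes\Vla$ to the direct image of $\V'\otimes\Vla$. This cokernel is $\V\otimes\Vla$ on $\Aa_1^3/\s_3$, whose sections are Tate.
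\end{proof}

\section{The middle weight}\label{sec-middle}

We now study $\Gr^W_wH^6_c(\Mm_3,\Vla)$, which is contained in $T[\lambda]$ by \eqref{eq-pure}.

\subsection{Canonical forms}\label{sec-forms}

\begin{lem}\label{lem-forms}
If $n=17$ and $\lambda$ is not one of
\begin{equation}\label{eq-three}
(11,3,3),\qquad(9,5,3),\qquad(7,7,3),
\end{equation}
then the Hodge--Tate weights of $T[\lambda]$ lie between $1$ and $22$.
\end{lem}

\begin{proof}
Otherwise $\Mmb_{3,17}$ carries a canonical form of type $[\lambda^T]$. Let $\E$ be the Hodge bundle. Plane quartics with at most one node form an open substack of both $\Mmb_3$ and $[W/\GL_3]$, where $W=\Sym^4\E\otimes\det\E^{-1}$. Its complement in $W$ has codimension $2$, and its canonical bundle is $\det W^\vee=\det\E^{-5}$. The fibre powers of the universal curve over it are normal and Gorenstein, so the form gives a non-zero section of $\E_\lambda\otimes\det\E^{-5}$. This extends to an equivariant polynomial map on $W$, of degree $n-15=2$. But
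\[
\Sym^2W\otimes\det\E^{5}=\E_{11,3,3}\oplus\E_{9,5,3}\oplus\E_{7,7,3}.\qedhere
\]
\end{proof}

\subsection{The Hodge--Riemann relations in genus $4$}\label{sec-HR}

\begin{prop}\label{prop-HR}
If $c\ge1$ and $a+b+2c<20$, then every constituent of $\Gr^W_wH^6_c(\Mm_3,\Vla)$ has the form $\Ll^jV_f$.
\end{prop}

\begin{proof}
We may assume $\lambda\ne(1,1,1)$, since $\Mmb_{3,3}$ has no odd cohomology \cite{Ber}. Let $\pi_j$ forget the point $j$, let $\omega_j$ be the canonical class pulled back from the $j$-th copy of the universal curve, and let $D_{ij}$ be the divisor where the points $i$ and $j$ collide.

\emph{Step 1: reduction.} Let $\mathcal C^n$ be the $n$-th fibre power of the universal curve over $\Mm_3$. Regard $\Gr^W_wH^6_c(\Mm_3,\Vla)\otimes[\lambda^T]$ as a subspace of $\Gr^W_wH^w_c(\mathcal C^n)$. Let $U$ consist of the elements $\alpha$ that restrict to zero on all diagonals and satisfy, for all $j\le n$,
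\begin{gather}
c_1(\E)\,\alpha=0,\qquad\omega_j\alpha=0,\qquad\pi_{j*}\alpha=0,\label{eq-kill}\\
4D_{j,n+1}\,\pi_{n+1}^*\alpha=\bigl(1+(j\ \,n{+}1)\bigr)(\omega_{n+1}\,\pi_{n+1}^*\alpha).\label{eq-diag}
\end{gather}
All these conditions are imposed in the top weight quotients. They hold on the fibres over $\Mm_3$, because $\Vla$ consists of traceless tensors and $\deg\omega=4$. So the obstructions lie in the top weight quotients of groups $H^i_c(\Mm_3,\V_\mu)$ with $i\ge7$. By \eqref{eq-pure} and Theorems~\ref{thm-even} and~\ref{thm-formula}, their constituents of odd weight have the form $\Ll^jV_f$. It thus suffices to show that $U=0$.

We pass to complex cohomology. Pulling back and extending by zero embeds $U$ as an $\s_n$-stable Hodge substructure in $H^w(\Mmb_{3,n})$. Its elements satisfy \eqref{eq-kill} and \eqref{eq-diag} and vanish on all boundary divisors. By \cite{AC} they are killed by all divisor classes. In particular they are primitive.

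\emph{Step 2: two primitive classes.} Let $\xi\colon\Mmb_{3,n+1}\to\Mmb_{4,n-1}$ glue the points $n$ and $n+1$, and let $\iota\colon\Mmb_{3,n}\times\Mmb_{1,1}\to\Mmb_{4,n-1}$ attach an elliptic tail at the point $n$. For $\alpha\in U$, put
\[
x=\pi_{n+1}^*\alpha,\qquad\beta=\xi_*x,\qquad\gamma=\iota_*(\alpha\otimes1),\qquad u(\alpha)=\xi_*(\omega_{n+1}x).
\]
The classes $\beta$ and $\gamma$ lie in the middle degree $n+8$.

Apply $\xi_*$ to \eqref{eq-diag} with $j<n$. The left side is a pushforward along the map that joins the points $j$ and $n$ by a rational bridge, so it does not change when $\alpha$ is replaced by $(j\ n)\alpha$. Neither does the second term on the right, since $\xi$ is symmetric in $n$ and $n+1$. Thus $u$ is $\s_n$-invariant. As $[\lambda^T]$ is non-trivial, $u=0$. Taking $j=n$ now gives
\[
\iota_*(\alpha\otimes[\mathrm{pt}])=\xi_*(D_{n,n+1}x)=0,
\]
so $\gamma$ is killed by every divisor class.

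Next let $L$ be a divisor class on $\Mmb_{4,n-1}$, and consider $\beta'=\beta+\sum_{j<n}\xi_*\pi_j^*\alpha_j$ with $\alpha_j\in U$. Write $\xi^*L$ in the basis formed by $c_1(\E)$, the $\omega_j$ and the boundary divisors. Among these, only $\omega_j$ and the $D_{jk}$ act non-trivially on $\pi_j^*U$. Using \eqref{eq-diag} and $u=0$, we get
\[
L\beta'=\sum_{j<n}\xi_*(\omega_j\pi_j^*\alpha_j'),\qquad(\alpha_j')=b_L(\alpha)+m_L\bigl((\alpha_j)\bigr),
\]
where $b_L$ and $m_L$ are linear maps depending linearly on $L$. For $L=\sum_{j<n}\omega_j$, the class $\xi^*L$ acts on $\pi_j^*U$ as $\omega_j+D_{j,n}+D_{j,n+1}$, so $m_L=\frac32\,\mathrm{id}$. Hence $m_L$ is invertible for a general ample $L$, and we can choose the $\alpha_j$ so that $\beta'$ is primitive.

Each correction $\xi_*\pi_j^*\alpha_j$ is pulled back along $\pi_j$, while $\pi_{j*}$ kills $\beta$, $\gamma$ and all the corrections, by \eqref{eq-kill}. So $\beta,\gamma$ have the same intersection numbers as the primitive classes $\beta',\gamma$.

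\emph{Step 3: the Gram matrix.} Suppose that $U\ne0$. Since $c\ge1$, the partition $\lambda^T$ has a removable box of content $3-c$. So there is a non-zero $\alpha\in U$ of pure Hodge type on which the Jucys--Murphy element $\sum_{j<n}(j\ n)$ acts by $3-c$. The $\alpha_j$ have the same Hodge type, and $h=\int\alpha\bar\alpha$ is non-zero.

We apply the excess intersection formula \cite[Appendix~A]{GP}, discarding the terms in which $\alpha$ is restricted to the boundary. From $\int_{\Mmb_{1,1}}\psi=\frac1{24}$ and $\xi^*\gamma=D_{n,n+1}x$, we get
\[
\int\gamma\bar\gamma=-\frac h{24},\qquad\int\beta\bar\gamma=h.
\]
Put $\sigma=(n\ \,n{+}1)$. The excess term of $\int\beta\bar\beta$ is
\[
-\int(\psi_n+\psi_{n+1})\,x\,(\bar x+\sigma\bar x)=-(n+7)h.
\]
Indeed, $\int\psi_{n+1}x\bar x=(n+4)h$, and the other three integrals equal $h$ because $\psi_nx=D_{n,n+1}x$. The remaining terms come from graphs with two non-separating edges. Since $x$ vanishes on all boundary divisors except the $D_{j,n+1}$, there is one such term for each $j<n$. It is given by a rational bridge carrying the point $j$, and it equals $\int\alpha\cdot(j\ n)\bar\alpha$. Altogether,
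\[
\int\beta\bar\beta=-(n+7)h+(3-c)h=-(n+c+4)h.
\]
The Hodge--Riemann form is definite on primitive classes of a fixed Hodge type. The Cauchy--Schwarz inequality gives $(n+c+4)/24\ge1$. That is, $a+b+2c\ge20$, a contradiction.
\end{proof}

\section{Finding linear relations}

From now on $\ell>23$. Let $\mathbf B$ be the group generated by the following $15$ elements:
\begin{gather*}
\Ll^5S[12],\ \Ll^3S[16],\ \Ll^2S[18],\ \Ll\,S[20],\ S[22],\ \Ll\,S[6,8],\ S[4,10],\ S[8,8],\ S[12,6],\\
(\Ll^4+\Ll^6)S[12],\ (\Ll^2+\Ll^4)S[16],\ (\Ll+\Ll^3)S[18],\ (1+\Ll^2)S[20],\\
\Ll^{10}+\Ll^{11},\ \Ll^9+\Ll^{12}.
\end{gather*}
The first nine are the twists of \eqref{eq-list} of weight $21$.

\begin{lem}\label{lem-rank}
For every $j\in\Z$, an element of $\Ll^j\mathbf B$ is determined by its dimension and the traces of the Frobenius elements $F_q$ for the $14$ prime powers $q\le25$.
\end{lem}

\begin{proof}
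Twisting only rescales the equations, so take $j=0$. The traces in genus $2$ follow from the Hecke eigenvalues in \cite{FvdG} and \cite[Appendix~C]{ChLa}, using Newton's identities for $q=8,16$. Modulo $37$, the traces of $F_q$ are as follows.
{\small
\[
\begin{array}{l|rrrrrrrrrrrrrr}
q&2&3&4&5&7&8&9&11&13&16&17&19&23&25\\\hline
S[12]&13&30&32&20&17&25&30&36&17&20&5&18&8&26\\
S[16]&31&19&27&14&22&13&6&15&28&4&14&2&19&27\\
S[18]&27&8&27&12&36&21&14&29&23&7&23&34&7&26\\
S[20]&12&36&0&25&3&24&32&34&1&29&12&36&24&6\\
S[22]&8&27&6&20&11&1&9&26&10&19&11&6&14&21\\
S[6,8]&0&10&10&20&33&0&35&20&23&34&20&19&13&15\\
S[4,10]&22&24&28&13&18&30&21&1&20&27&6&18&17&7\\
S[8,8]&12&30&27&35&17&0&7&20&21&28&1&8&26&23\\
S[12,6]&19&34&20&28&33&33&20&10&16&30&6&6&15&30
\end{array}
\]}%
The first five representations have dimension $2$, the last four have dimension $4$, and $F_q$ acts on $\Ll$ by $q$. Gaussian elimination shows that the resulting $15\times15$ matrix is invertible over $\F_{37}$.
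\end{proof}

For every $\lambda$, the dimension of $e_\lambda$ is given by the algorithm of \cite{BvdG}. The traces of $F_q$ on $e_\lambda$ for $q\le25$ are given by the census of curves of genus $3$ and their zeta functions used in \cite[Section~5.2]{BF}.

\section{The cohomology of $\Mmb_{3,n}$ for $n\le18$}

As in \cite{BF}, ``can be determined'' means computed from these data and from the known formulas for $\Aa_3$ and for genus at most $2$.

\begin{thm}\label{thm-main}
Let $\lambda=(a,b,c)$ with $|\lambda|\le18$.
\begin{enumerate}
\item If $c\ge1$ and $a+b+2c<20$, then $e_c(\Mm_3,\Vla)$ can be determined without assuming Conjecture~\ref{conj-gal}. This includes the $14$ local systems of weight $17$ with $c\in\{1,2\}$.
\item Assume Conjecture~\ref{conj-gal}. Then $e_c(\Mm_3,\Vla)$ can be determined unless $\lambda$ is one of \eqref{eq-three}.
\item Assume Conjecture~\ref{conj-gal}. Then the $\s_n$-equivariant Euler characteristic of $\Mm_{3,n}$ and the semisimplified cohomology groups of $\Mmb_{3,n}$ can be determined for all $n\le16$. For $n=17,18$, they can be determined in terms of the Euler characteristics of the three local systems \eqref{eq-three}.
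\end{enumerate}
\end{thm}

\begin{proof}
For even $|\lambda|$, subtract the product loci from the formula of Theorem~\ref{thm-even}. For $|\lambda|\le3$, see \cite{Ber}. So let $n=|\lambda|$ be odd with $5\le n\le17$. In cases (1) and (2) we claim that
\begin{equation}\label{eq-claim}
e_\lambda-(\partial_\lambda)_{<w}\in\Ll^{(n-15)/2}\,\mathbf B.
\end{equation}

For $n\le17$, the group $\mathbf E_n$ involves no products and only cusp forms of weight at most $20$. By Proposition~\ref{prop-D}, $D_\lambda+D_\lambda^*$ is therefore a combination of the last six generators, twisted as in \eqref{eq-claim}.

By \eqref{eq-split}, it remains to show that $(e_\lambda)_w$ consists of twists of \eqref{eq-list}. For $i\ne6$, purity of $\IH^i_\lambda$ shows that $\Gr^W_wH^i_c(\Mm_3,\Vla)$ is a subquotient of $H^{i-1}(Z,I_\lambda)$, and Lemma~\ref{lem-strata} applies. For $i=6$, this group is contained in $T[\lambda]$. The weights \eqref{eq-three} satisfy $a+b+2c=20$, so they are excluded in both cases. Hence $T[\lambda]$ if $n\le15$, and $\Ll^{-1}T[\lambda]$ if $n=17$, has motivic weight at most $21$ and non-negative Hodge--Tate weights, by Lemma~\ref{lem-forms}. In case (2), Conjecture~\ref{conj-gal} now applies. In case (1), Proposition~\ref{prop-HR} shows that the constituents have the form $\Ll^jV_f$, and the Hodge--Tate weights force $f$ to have weight at most $22$. This proves \eqref{eq-claim}.

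Formula \eqref{eq-partial} gives $\partial_\lambda$, and Lemma~\ref{lem-rank} then gives $e_\lambda$. This proves (1) and (2).

For (3), \cite[Lemma~4.7]{BF} expresses the equivariant Euler characteristic of $\Mm_{3,n}$ through the $e_\lambda$ with $|\lambda|\le n$. The Getzler--Kapranov formula adds the boundary, and purity separates the cohomology groups of $\Mmb_{3,n}$.
\end{proof}

\end{document}
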